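\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Vect}{\operatorname{span}}
\def\F{\mathbb{F}}
\def\D{\mathbb{D}}
\def\N{\mathbb{N}}
\def\calC{\mathcal{C}}
\def\calS{\mathcal{S}}
\def\calY{\mathcal{Y}}
\def\calZ{\mathcal{Z}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}

\title{A converse to Ulm's theorem for locally finite modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
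Let $R$ be an arbitrary algebra over an algebraically closed field. We prove a dichotomy for the locally finite $R$-modules of countable dimension.

If one of Kaplansky's first two test problems has a positive answer for these modules, then they satisfy a full Ulm theorem. Modulo direct sums of finite-dimensional modules, their category is equivalent to that of the countable-dimensional locally nilpotent representations of a disjoint union of oriented cycles, lines and half-lines. A module is determined by the Kaplansky invariants of the associated representation, together with the multiplicities of its finite-dimensional summands.

Otherwise, some module satisfies $M\simeq M^3\not\simeq M^2$, and the isomorphism problem is Borel complete if $R$ is countable. The same results hold for comodules over any coalgebra.
\end{abstract}

\section{Introduction}

\subsection{The problem}

We work over an algebraically closed field $\F$. The set of non-negative integers is denoted by $\N$, and ``almost all'' means all but finitely many.

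Fix an $\F$-algebra $R$ and a class $\calC$ of finite-dimensional $R$-modules that is closed under submodules, homomorphic images and finite direct sums. The members of $\calC$ are called \textbf{finite}. By a \textbf{module} we always mean an $R$-module of countable dimension that is the union of its finite submodules. This covers the locally finite modules over an algebra, the locally nilpotent representations of a quiver with relations, and the comodules over a coalgebra. Quivers may be infinite, and a representation is \textbf{locally nilpotent} when each vector is killed by almost all paths.

For $R=\F[t]$, modules are classified by the theorem of Ulm, Kaplansky and Mackey \cite{Kaplansky}. De Seguins Pazzis \cite{dSP} has extended that classification to cycles of linear mappings. We ask how far such results can go:
\begin{center}
Which problems of linear algebra admit an Ulm theorem in countable dimension,\\ and what can the invariants be?
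\end{center}
Kaplansky proposed two tests that a satisfactory classification should pass. If each of $M$ and $N$ is isomorphic to a direct summand of the other, is $M\simeq N$? If $M^2\simeq N^2$, is $M\simeq N$? We shall prove that either test is also \emph{sufficient} for an Ulm theorem, and that the transfinite invariants are always those of cycles and of their infinite analogues.

Earlier extensions of the theory of torsion abelian groups mostly concern uniserial categories: see Ringel \cite{Ringel79} for regular modules over tame hereditary algebras, and Krause and Vossieck \cite{KV} for length categories. Gallup and Sawin \cite{GS} have studied the infinite quivers whose representations all split into indecomposables. On the negative side, pathological countably generated modules were built by Warfield \cite{Warfield75} over commutative artinian rings and by Ringel \cite{Ringel99} over the Kronecker algebra. Borel completeness was obtained by Paolini and Shelah \cite{PS} for torsion-free abelian groups, and by Laskowski and Ulrich \cite{LU22,LU26} for these groups and for the modules over large classes of rings, including the countable rings that are not left perfect. Those results impose no local finiteness, and so they put $\F[t]$ on the negative side. We know of no earlier dichotomy for locally finite modules over arbitrary algebras.

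\subsection{The invariants}

Given a finite indecomposable module $Z$, the \textbf{multiplicity} $\mu_Z(M)\in\N\cup\{\aleph_0\}$ is the supremum of the integers $r$ such that $Z^r$ is isomorphic to a direct summand of $M$.

A module is \textbf{$\Sigma$-finite} when it is a direct sum of finite modules. A homomorphism is \textbf{null} when it factors through a $\Sigma$-finite module. The \textbf{stable category} $\calS$ is the quotient of the category of modules by the ideal of null maps.

A quiver $\Delta$ is an \textbf{Ulm quiver} when each vertex is the target of exactly one arrow and the source of at most one. Its connected components are oriented cycles, lines $\cdots\to\bullet\to\bullet\to\cdots$ and half-lines $\cdots\to\bullet\to\bullet$. Let $U=\bigoplus_v U_v$ be a locally nilpotent representation of $\Delta$, and let $t$ be the sum of the arrows, acting on $U$. Define $t^\alpha U$ for all ordinals $\alpha$ by taking images at successor steps and intersections at limit steps, and let $t^\infty U$ be the final value. The \textbf{Kaplansky invariants} of $U$ are
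$$\kappa_{v,\alpha}(U):=\dim\frac{U_v\cap\Ker t\cap t^\alpha U}{U_v\cap \Ker t\cap t^{\alpha+1}U}
\quad\text{and}\quad \kappa_{v,\infty}(U):=\dim(U_v\cap\Ker t\cap t^\infty U).$$
For a cycle, these are the invariants of \cite{dSP}.

\subsection{Main results}

\begin{theo}[Converse Ulm Theorem]\label{main}
The following conditions are equivalent:
\begin{enumerate}[(i)]
\item Modules are classified up to isomorphism by some family of cardinal invariants that are additive on finite direct sums.
\item Two modules are isomorphic whenever each is isomorphic to a direct summand of the other.
\item For all modules $M$ and $N$, if $M^2\simeq N^2$ then $M\simeq N$.
\item There is an equivalence $M\mapsto M'$ from $\calS$ to the category of countable-dimensional locally nilpotent representations of an Ulm quiver $\Delta$.
\end{enumerate}
When they hold, $M\simeq N$ if and only if
$$\mu_Z(M)=\mu_Z(N)\quad\text{and}\quad\kappa_{v,\alpha}(M')=\kappa_{v,\alpha}(N')$$
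for every finite indecomposable $Z$, every vertex $v$ of $\Delta$ and every $\alpha\in\omega_1\cup\{\infty\}$.
\end{theo}

The quiver $\Delta$ is empty exactly when all modules are $\Sigma$-finite. In general, $M'$ plays the part of the first Ulm submodule $t^\omega M$ of the classical theory, although $R$ need not contain any element resembling $t$.

\begin{theo}\label{wild}
If the conditions of Theorem \ref{main} fail, then some module satisfies $M\simeq M^3$ and $M\not\simeq M^2$. If in addition $R$ is countable, then isomorphism of modules is Borel complete: there is a Borel map $G\mapsto M_G$ from graphs on $\N$ to modules such that $G\simeq G'\Leftrightarrow M_G\simeq M_{G'}$.
\end{theo}

\begin{cor}\label{quivers}
The locally nilpotent representations of a finite connected quiver satisfy the conditions of Theorem \ref{main} if and only if the quiver is Dynkin or an oriented cycle. The conditions fail for the quiver $\cdots\to\bullet\to\bullet\leftarrow\bullet\leftarrow\cdots$, although all its finite connected subquivers are Dynkin.
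\end{cor}

In Section \ref{formulaSection} we introduce the dividing line, which we call narrowness. Section \ref{classSection} deduces the classification from condition (iv). Sections \ref{chainSection} and \ref{stableSection}, which form the core of the article, show that narrowness implies (iv). Section \ref{codingSection} treats the classes that are not narrow and completes the proofs.

\section{Formulas and the stable category}\label{formulaSection}

The inverse limit of a sequence of non-empty finite-dimensional affine spaces is non-empty. We refer to this fact as \textbf{linear compactness}.

\subsection{Formulas and types}

We use a countable version of the positive primitive formulas of the model theory of modules \cite{Prest}. Fix a finite module $X$ and put $h:=\Hom(X,-)$. The elements of the countable-dimensional space $h(M)$ are the \textbf{points} of $M$. A module $K$ with a point $a$ defines a subfunctor $\varphi=(K,a)$ of $h$, called a \textbf{formula}:
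$$\varphi(M):=\{ua\mid u\in\Hom(K,M)\}.$$
Thus $\varphi\leq\psi$ if and only if $a\in\psi(K)$. Formulas commute with direct sums. A formula is \textbf{finite} when $K$ can be taken finite, and then it also commutes with direct limits.

The sum of two formulas is given by the direct sum of the pointed modules. The intersection $\bigwedge\varphi_i$ of countably many formulas is given by their pushout over $X$. Hence formulas form a modular lattice.

More generally, let $V$ be a countable-dimensional space with countably many subspaces $V_i$, and let $\varphi_i=(K_i,a_i)$ be formulas. We put
\begin{equation}\label{attach}
[V]:=\Bigl((V\otimes X)\oplus\bigoplus_i V_i\otimes K_i\Bigr)\Big/\bigl\langle v\otimes x-v\otimes a_ix\mid v\in V_i,\ x\in X\bigr\rangle,
\end{equation}
and we say that $\varphi_i$ is \textbf{attached} along $V_i$. The linear maps $V\to h(M)$ that send each $V_i$ into $\varphi_i(M)$ are those induced by homomorphisms $[V]\to M$. Hence a condition built from formulas by linear equations, countable conjunctions and existential quantification over points is again a formula.

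\begin{Def}
A sequence $(\varphi_j)_{j\in\N}$ of formulas on $X$ is \textbf{independent} when there are modules $N_j$ with points $b_j$ such that $b_j\in\varphi_i(N_j)\Leftrightarrow i\neq j$. The class $\calC$ is \textbf{narrow} when there is no independent sequence, on any $X$.
\end{Def}

By taking pushouts, one sees that finite formulas are independent as soon as none of them contains a finite intersection of the others.

The \textbf{type} $p$ of a point $a$ of $K$ is the set of finite formulas that it satisfies. If $K$ is the union of finite submodules $aX\subset K_0\subset K_1\subset\cdots$, then $p$ is the filter generated by the formulas $(K_n,a)$. We also write $p$ for the intersection of its members, and $p\wedge\chi$ for the type generated by $p$ and a finite formula $\chi$. The type of the point of a pushout is generated by the types of the given points.

Let $\Psi_p$ be the set of finite formulas that lie below all members of $p$. It is closed under finite sums, and we put $p^\circ(M):=\bigcup_{\psi\in\Psi_p}\psi(M)$. Note that $p(Z)=p^\circ(Z)$ when $Z$ is finite.

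\begin{lemma}\label{basic}
Let $a$ be a point of $K$ of type $p$.
\begin{enumerate}[(a)]
\item One has $p^\circ(M)=\{va\mid v:K\to M\text{ of finite rank}\}$.
\item A map $u:K\to M$ is null if and only if, on each finite submodule, it agrees with some homomorphism $K\to M$ of finite rank.
\item If $K/aX$ is $\Sigma$-finite, then $(K,a)=p$, and $u\mapsto ua$ induces an isomorphism $\Hom_\calS(K,M)\simeq p(M)/p^\circ(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $Z$ is finite and $z\in p(Z)$, then $z$ extends to each $K_n$, and hence to $K$ by linear compactness. Conversely, $(vK,va)\in\Psi_p$ when $v$ has finite rank.

(b) The condition is clearly necessary. Conversely, let $v_n$ have finite rank and agree with $u$ on $K_n$. Then $u=v_0+\sum(v_{n+1}-v_n)$ is a pointwise finite sum, and it factors through the direct sum of the images of its terms.

(c) Here $K$ is a pushout of finite modules over $X$, whence $(K,a)=p$. If $u$ is null, then $ua\in p^\circ(M)$ by (a) and (b). If $ua=va$ with $v$ of finite rank, then $u-v$ factors through $K/aX$, so $u$ is null.
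\end{proof}

\subsection{Kernels and cokernels}

Given a submodule $L$ of $K=\bigcup K_n$, let $K_L$ be the pushout over $L$ of the modules $K_n+L$. It is the fibre product over $K/L$ of $K$ and of the $\Sigma$-finite module $B:=\bigoplus(K_n+L)/L$. A point of $L$ has the same type in $K_L$ as in $K$.

\begin{lemma}\label{kernel}
In $\calS$, the map $K_L\to K$ is a kernel of $K\to K/L$. If $L$ is finite, then the latter is also a cokernel of the former.
\end{lemma}

\begin{proof}
The composite factors through $B$. Maps from $\Sigma$-finite modules lift along $B\to K/L$ and along $K_L\to K$. The first property shows that a map to $K$ which becomes null in $K/L$ lifts to $K_L$. By the second, a map to $K_L$ which becomes null in $K$ can be corrected by a null map so as to land in $\Ker(K_L\to K)\simeq\Ker(B\to K/L)$. This module is isomorphic to $B$, by the usual presentation of a direct limit. Hence the map is null.

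Assume that $L$ is finite. If $g:K\to M$ is null on $K_L$, then by Lemma \ref{basic}(a) we can subtract a map of finite rank from $g$ so that it kills $L$. Finally, a map on $K/L$ that becomes null on $K$ is null by Lemma \ref{basic}(b).
\end{proof}

A module is \textbf{small} when its quotient by some finite submodule is $\Sigma$-finite. That submodule can be chosen to contain any given finite one. Small modules form a full subcategory $\calS_0$ of $\calS$, closed under finite direct sums and under quotients by finite submodules.

For a point $a$ of $K$ of type $p$, put $H_p:=K_{aX}$. By Lemma \ref{basic}(c), this module represents $p/p^\circ$ on $\calS$, and every object of $\calS_0$ is isomorphic to some $H_p$. Lemma \ref{kernel} has two consequences.
\begin{itemize}
\item[(S1)] If $x$ is a point of $M$ of type $p$, then $H_p\to M\to M/xX$ is a kernel--cokernel pair in $\calS$.
\item[(S2)] For a finite formula $\chi=(Y,c)$, the morphism $H_p\to H_{p\wedge\chi}$ is isomorphic to the quotient map of $H_p\oplus Y$ by $(a,-c)X$. Hence it is the cokernel of its kernel in $\calS_0$.
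\end{itemize}
The quotient in (S2) corresponds to the subfunctor $\gamma_\chi:=((p\wedge\chi)+p^\circ)/p^\circ$ of $p/p^\circ$. Testing on the point of $H_{p\wedge\chi}$ gives
\begin{equation}\label{gamma}
\gamma_\chi\subset\gamma_{\chi'}\iff\exists\psi\in\Psi_p:\ \chi'+\psi\in p\wedge\chi.
\end{equation}

\subsection{Three consequences of narrowness}

\begin{lemma}\label{AR}
Assume that $\calC$ is narrow. Let $\chi_0\geq\chi_1\geq\cdots$ be formulas, and let $\Psi$ be an upward directed set of formulas. There are $j_0\in\N$ and $\psi_0\in\Psi$ such that $\psi\wedge\chi_{j_0}\leq\psi_0+\chi_j$ for all $\psi\in\Psi$ and all $j$.
\end{lemma}

\begin{proof}
Otherwise we find increasing sequences $(j_s)$ and $(\psi_s)$, and points $b_s$ that satisfy $\psi_{s+1}\wedge\chi_{j_s}$ but not $\varphi_s:=\psi_s+\chi_{j_{s+1}}$. The point $b_s$ satisfies $\psi_r$ for $r>s$ and $\chi_{j_{r+1}}$ for $r<s$. Hence $(\varphi_s)$ is independent.
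\end{proof}

We write $\Ext$ for $\Ext^1_\calC$. A sequence of elements of a functor on $\calC$ is \textbf{irredundant} when none of them lies in the subfunctor generated by the others. An irredundant sequence of classes $\eta_j\in\Ext(W_j,Y)$ gives an independent sequence of formulas on $Y$, namely the corresponding extensions. Indeed, the pushout of finitely many of these satisfies the $j$-th formula only if $\eta_j$ is a sum of pullbacks of their classes.

\begin{lemma}\label{ext}
Assume that $\calC$ is narrow, and let $Y$ be finite.
\begin{enumerate}[(a)]
\item The space $\Ext(W,Y)$ is finite-dimensional for every finite $W$.
\item Let $A$ and $B_0\supset B_1\supset\cdots$ be subfunctors of the covariant functor $\tau:=\Ext(-,Y)^*$ such that no $B_l$ is included in $A$. There are a direct system $W_0\to W_1\to\cdots$ of finite modules and elements $y_l\in B_l(W_l)\setminus A(W_l)$ such that $y_l$ maps to $y_{l+1}$.
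\end{enumerate}
\end{lemma}

\begin{proof}
(a) An infinite-dimensional module over the finite-dimensional algebra $\End(W)$ has an infinite-dimensional socle, which would give an irredundant sequence.

(b) The functor $\tau$ has no irredundant sequence $(z_i)$. Otherwise we could choose classes $\eta_i$ with $\langle z_i,\eta_i\rangle=1$ that are orthogonal to the subfunctor generated by the other $z_j$, and $(\eta_i)$ would be irredundant.

We claim that some finitely generated $\Phi_0\subset B_0$ satisfies $\Phi_0\cap B_l\not\subset A$ for all $l$. If not, we choose increasing integers $l_s$ and elements $z_s$ of $B_{l_s}$, outside $A$, with $\langle z_0,\dots,z_s\rangle\cap B_{l_{s+1}}\subset A$. Suppose that $z_s=z'+z''$, where $z'$ is generated by the earlier terms and $z''$ by the later ones. Then
$$z''\in\langle z_0,\dots,z_s\rangle\cap B_{l_{s+1}}\subset A\quad\text{and}\quad z'\in\langle z_0,\dots,z_{s-1}\rangle\cap B_{l_s}\subset A,$$
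which is absurd. So $(z_s)$ is irredundant, and this contradiction proves the claim.

Apply the claim to $(\Phi_0\cap B_l)_{l\geq1}$, and iterate. This yields finitely generated subfunctors $\Phi_0\supset\Phi_1\supset\cdots$ with $\Phi_l\subset B_l$ and $\Phi_l\not\subset A$. Since $\calC$ has direct sums, each $\Phi_l$ has a single generator $y_l$, and these generators qualify.
\end{proof}

\begin{lemma}\label{algebraic}
If $\calC$ is narrow, then every endomorphism in $\calS_0$ is algebraic over $\F$.
\end{lemma}

\begin{proof}
Let $t$ be an endomorphism of $H=H_p$, with its point $a$. Let $H_1$ be the inverse image in $H$ of a finite direct summand of $H/aX$, chosen to contain $taX$. For a module $Z$, define
$$A,B:\Hom(H_1,Z)\to h(Z),\qquad Au=ua,\quad Bu=uta.$$
Write $x\rightsquigarrow x'$ when $(x,x')=(Au,Bu)$ for some $u$. A map $u:H_1\to H$ with $ua\in p(H)$ extends to $H$. Hence, if $x\in p(H)$ and $x\rightsquigarrow x'$, then $x'\in p(H)$ and $[x']=[x]\,t$ in $\End_\calS(H)=p(H)/p^\circ(H)$.

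Fix $j$, and take a finite $Z\subset H$ in which $a\rightsquigarrow ta\rightsquigarrow\cdots\rightsquigarrow t^ja$. By Kronecker's classification of pencils, the pair $(A,B)$ for $Z$ is a direct sum of blocks of three kinds:
\begin{enumerate}[(1)]
\item the inclusion and the multiplication by $s$, from $\F[s]_{<d}$ to $\F[s]_{\leq d}$;
\item blocks in which $A$ is bijective;
\item blocks in which every vector $x$ of the target satisfies $0\rightsquigarrow\cdots\rightsquigarrow x$.
\end{enumerate}
Split $a=a_1+a_2+a_3$ accordingly. Then $a_3\in p^\circ(H)$. If all the blocks of the first kind have $d<j$, then $a_1=0$. In that case the iterates of $a_2$ under $BA^{-1}$ represent the powers of $t$ and span a finite-dimensional space, so $t$ is algebraic.

Otherwise, blocks of the first kind occur with arbitrarily large $d$ as $j$ varies. On such a block, the finite formula $(H_1,ta-\lambda a)$ defines the polynomials that vanish at $\lambda$. For distinct scalars $\lambda$ these formulas are thus independent, which is excluded.
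\end{proof}

\section{The classification of modules}\label{classSection}

\subsection{An extension theorem}

The next result holds for every $\calC$. Its proof follows the back-and-forth scheme of Kaplansky and Mackey. The idea of classifying first in a quotient category comes from the theory of mixed abelian groups \cite{Warfield77}.

\begin{theo}[Extension Theorem]\label{extension}
If $M$ and $N$ are isomorphic in $\calS$ and $\mu_Z(M)=\mu_Z(N)$ for every finite indecomposable $Z$, then $M\simeq N$.
\end{theo}

\begin{proof}
The algebra $\End(Z)$ is local with residue field $\F$. Composition gives a pairing $\Hom(M,Z)\times\Hom(Z,M)\to\F$. Let $\rad(M,Z)$ be its left kernel, and put $D_Z(M):=\Hom(M,Z)/\rad(M,Z)$. A map from $M$ to a finite sum $\bigoplus Z^{r_Z}$, over pairwise non-isomorphic $Z$, is a split epimorphism if and only if its components are linearly independent in each $D_Z(M)$. In particular $\mu_Z(M)=\min(\dim D_Z(M),\aleph_0)$, and $\mu_Z$ is additive.

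Fix mutually inverse morphisms between $M$ and $N$ in $\calS$. Say that an isomorphism $\theta:X\to Y$ between finite submodules of $M$ and $N$ is \textbf{matched} when these morphisms have representatives $f:M\to N$ and $g:N\to M$ that extend $\theta$ and $\theta^{-1}$. This notion is symmetric, and $0\to0$ is matched. So it suffices to extend a matched $\theta$ to a matched isomorphism defined on any given finite $X^+\supset X$. Let $\iota:X^+\to M$ be the inclusion.

Let $D_Z(M,X)\subset D_Z(M)$ consist of the classes of the maps that kill $X$. Its codimension is
$$\dim\bigl(\Hom(M,Z)|_X/\rad(M,Z)|_X\bigr).$$
This is finite, and composition with $f$ and $g$ shows that it equals the codimension of $D_Z(N,Y)$. Hence the dimensions of $D_Z(M,X)$ and $D_Z(N,Y)$ are equal or both infinite.

On $X^+$, the map $1-gf$ agrees with an endomorphism of $M$ of finite rank. Let $\calZ$ be the finite set of isomorphism types of indecomposable summands of its image. For $Z\in\calZ$, choose a minimal family of maps $M\to Z$ killing $X$ whose restrictions span $\Hom(M/X,Z)\iota$ modulo $\rad(M,Z)\iota$. This family is linearly independent in $D_Z(M,X)$. Together these maps define $\alpha:M\to Z_*=\bigoplus Z^{r_Z}$. By the previous paragraph, there is a split epimorphism $\delta:N\to Z_*$ that kills $Y$. Choose a section $\sigma$ of it and put
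$$f_1:=f+\sigma(\alpha-\delta f).$$
Then $f_1$ extends $\theta$, and $\delta f_1=\alpha$. Given $Z\in\calZ$ and $\alpha_0:M\to Z$, the map $\alpha_0-\alpha_0gf_1$ kills $X$. Therefore
$$\Hom(M,Z)\iota\subset\Hom(N,Z)f_1\iota+\rad(M,Z)\iota.$$
Now $\iota-gf_1\iota$ is the restriction of a finite sum of maps $M\to Z_i\to M$ with $Z_i\in\calZ$. Hence
$$\iota-gf_1\iota=\sum_i\beta_i\delta_if_1\iota+\sum_i\beta_i\rho_i\iota$$
for some $\beta_i:Z_i\to M$, $\delta_i:N\to Z_i$ and $\rho_i\in\rad(M,Z_i)$. The matrix $(\rho_i\beta_j)$ lies in the radical of $\End(\bigoplus Z_i)$, so $w:=\sum\beta_i\rho_i$ is nilpotent. The map $g_1:=(1-w)^{-1}(g+\sum\beta_i\delta_i)$ differs from $g$ by a map of finite rank, and $g_1f_1\iota=\iota$. Thus $f_1$ restricts to a matched isomorphism on $X^+$.
\end{proof}

\subsection{Cycles and lines}

\begin{prop}\label{ulm}
The countable-dimensional locally nilpotent representations of an Ulm quiver are classified by their Kaplansky invariants.
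\end{prop}

\begin{proof}
For a cycle this is \cite[Theorem 1.9]{dSP}. A representation of a half-line extends by zero to a line, and for a line the classical argument applies. We recall it. The part $t^\infty U$ is injective, so it splits off and is determined by its socle, that is, by the $\kappa_{v,\infty}$. Assume then that $t^\infty U=0=t^\infty V$, and write $|x|$ for the height of $x$ in the chain $(t^\alpha U)$.

By back-and-forth, it suffices to extend a height-preserving isomorphism $\theta:A\to B$ of finite-dimensional subrepresentations to a vector $x\in U_v\setminus A$ with $tx\in A$. Modify $x$ modulo $A_v$ so as to maximize first $\alpha:=|x|$ and then $|tx|$. We need $y\in V_v$ of height $\alpha$, of maximal height in $y+B_v$, with $ty=\theta(tx)$.

If $|tx|=\alpha+1$, take any $y$ of height $\alpha$ with $ty=\theta(tx)$. Indeed, $|y+\theta a|>\alpha$ would give $|x+a|=\alpha$ and $|t(x+a)|>\alpha+1$.

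Otherwise, write $\theta(tx)=ty'$ with $|y'|>\alpha$. The space
$$\{z\in U_v:\ |z|\geq\alpha,\ |tz|>\alpha+1\}/\{z\in U_v:\ |z|>\alpha\}$$
has dimension $\kappa_{v,\alpha}(U)$. The classes coming from $A$ form a finite-dimensional subspace of it that omits the class of $x$. Hence the analogous space for $V$ has a class that does not come from $B$. Represent it by $w\in\Ker t$, and take $y:=y'+w$.
\end{proof}

\section{The exclusion of descending chains}\label{chainSection}

\begin{theo}[Chain Theorem]\label{chain}
Assume that $\calC$ is narrow. For every type $p$ and all finite formulas $\chi_0\geq\chi_1\geq\cdots$, the sequence $(\gamma_{\chi_m})$ is stationary.
\end{theo}

The proof has three steps. We first construct transfinite heights for points of type $p$. We then show that spaces with two long filtrations carry an independent sequence. Finally, we use the heights and the $\chi_m$ to simulate such spaces inside modules. Narrowness is assumed until the end of Section \ref{proofchain}.

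\subsection{Reduced modules}

Let $p^\infty(M)$ be the intersection of the spaces $(K,a)(M)$, over all the pointed modules in which $a$ has type $p$. It contains $p^\circ(M)$, and it is functorial in $M$. Since $h(M)$ has countable dimension, countably many $(K,a)$ suffice to obtain this intersection, and hence a single one does (take their pushout). Applying this remark to $q$ gives the following lifting property:
\begin{itemize}
\item[(L)] If $q$ is a type on $X^+$ whose restriction along a map $X\to X^+$ is $p$, then every element of $p^\infty(M)$ extends to an element of $q^\infty(M)$.
\end{itemize}
We call $M$ \textbf{reduced} when $p^\infty(M)=p^\circ(M)$ for all types $p$. Direct sums of reduced modules are reduced. We call $M$ \textbf{strongly reduced} when every finite submodule lies in a finite submodule $M_0$ with $M/M_0$ reduced.

\begin{lemma}\label{reduced}
Strongly reduced modules are reduced.
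\end{lemma}

\begin{proof}
Suppose that $x\in p^\infty(M)\setminus p^\circ(M)$. After replacing $X$ by a quotient, we may assume that $X\subset H_p$. Write $M$ as an increasing union of finite submodules $M_l$, with $xX\subset M_0$ and $M/M_0$ reduced.

Let $V_p\subset\Ext(-,X)$ consist of the pullbacks of the extension $H_p$ of $H_p/X$ by $X$. These are the extensions whose formulas belong to $p$. Let $U_l\subset\Ext(-,M_0)$ be generated by the class $\xi_l$ of $M_l$. An inclusion $x_*V_p\subset U_l$ would give $x\in p(M_l)\subset p^\circ(M)$. Hence Lemma \ref{ext} applies to $B_l:=U_l^\perp$ and $A:=(x_*V_p)^\perp$, and it yields a system $(W_l,y_l)$.

By linear compactness, there are compatible classes $\eta_l\in V_p(W_l)$ with $\langle y_l,x_*\eta_l\rangle=1$. The corresponding extensions form a direct system $X\subset E_0\to E_1\to\cdots$. Let $K$ be the pushout over $X$ of $\varinjlim E_l$ and $H_p$. Then $X$ has type $p$ in $K$. Let $q$ be the type of $E_0\to K$.

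By (L), $x$ extends to some $x^+\in q^\infty(M)$. As $M/M_0$ is reduced, Lemma \ref{basic}(a) shows that $x^+$ is induced, modulo $M_0$, by a map $v:K\to M_l/M_0$ for some $l$. This map kills $X$, so it gives compatible maps $v_i:W_i\to M_l/M_0$. The existence of $x^+$ means that $x_*\eta_0=v_0^*\xi_l$. We obtain the contradiction
$$1=\langle y_0,v_0^*\xi_l\rangle=\langle y_l,v_l^*\xi_l\rangle=0.\qedhere$$
\end{proof}

It follows that the class of strongly reduced modules is closed under countable direct sums. It contains the finite modules, and it contains $M$ whenever it contains a quotient of $M$ by a finite submodule. Call a pointed module $(K,a)$ \textbf{tame} when $K/aX$ is strongly reduced. Then $K$ is reduced, and countable pushouts of tame pointed modules are tame.

\begin{lemma}\label{height}
For every reduced module $M$ and every type $p$, there is a tame $(L,a)$ such that $a$ has type $p$ and $(L,a)(M)=p^\circ(M)$.
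\end{lemma}

\begin{proof}
Choose $(K,a)$ of type $p$ with $(K,a)(M)=p^\infty(M)$, and write $K=\bigcup K_n$ with $K_0=aX$. For countable ordinals $\beta$, define $\Theta_{n,\beta}\supset K_n$ as the pushout over $K_n$ of the $\Theta_{n+1,\beta'}$ with $\beta'<\beta$, starting from $\Theta_{n,0}=K_n$. By induction, $\Theta_{n,\beta}/K_n$ is strongly reduced, and $\Theta_{n,\beta}$ maps to $K$ over $K_n$.

The subspaces of $\Hom(K_n,M)$ defined by these modules decrease with $\beta$. So they all take the same value at $\beta$ and at $\beta+1$, for some countable $\beta$. An element of the $n$-th subspace then extends to an element of the next one, and ultimately to $K$. The pushout of $\Theta_{0,\beta}$ and $H_p$ has the required properties.
\end{proof}

\subsection{Doubly filtered spaces}

Put $\Omega:=\omega+\omega$. A \textbf{doubly filtered space} is a countable-dimensional space $V$ with two non-increasing families of subspaces $(A_\alpha)_{\alpha<\Omega}$ and $(B_\alpha)_{\alpha<\Omega}$. Set
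$$C:=\bigcap_{n\in\N}(A_{\omega+n}+B_{\omega+n}).$$
Write $w\sim w'$ when, for every $n\in\N$, some $c\in C$ satisfies $w-c\in A_n$ and $w'-c\in B_n$. For $\lambda\in\F$, put
\begin{equation}\label{philambda}
\varphi_\lambda(V):=\{w'-\lambda w\mid w\sim w'\}.
\end{equation}

\begin{lemma}\label{double}
For each $\lambda\in\F$, there are a doubly filtered space $V_\lambda$ and a vector $z\in V_\lambda$ such that $z\in\varphi_{\lambda'}(V_\lambda)\Leftrightarrow\lambda'\neq\lambda$.
\end{lemma}

\begin{proof}
Take a basis consisting of vectors $z$, $u_m$ and $t_{m,l}$, with $m,l\in\N$. Put
\begin{align*}
A_{\omega+n}&:=\Vect\{t_{m,l}\mid l\geq n\}, & A_n&:=A_\omega+\Vect\{z-u_m\mid m\geq n\},\\
B_{\omega+n}&:=\Vect\{u_m-t_{m,l}\mid l\geq n\}, & B_n&:=B_\omega+\Vect\{\lambda z-u_m\mid m\geq n\}.
\end{align*}
Then $C$ is spanned by the $u_m$, and $z\sim\lambda z$. This settles the case $\lambda'\neq\lambda$.

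Let $w\sim w'$, and take $n$ larger than all the indices $m$ that occur in $w$ or $w'$. Define linear forms $\theta$ and $\theta'$ that vanish on $u_m$ and $t_{m,l}$ for $m<n$, take the value $1$ at $z$, and satisfy
$$\theta(u_m)=1,\quad\theta(t_{m,l})=0,\quad\theta'(u_m)=\theta'(t_{m,l})=\lambda\qquad(m\geq n).$$
Then $\theta$ kills $A_n$, $\theta'$ kills $B_n$, and $\theta'=\lambda\theta$ on $C$. Hence $\theta'(w')=\lambda\theta(w)$. By the choice of $n$, this says that the coefficient of $z$ in $w'-\lambda w$ is zero.
\end{proof}

\subsection{Proof of the Chain Theorem}\label{proofchain}

Suppose that the theorem fails. After passing to a subsequence, \eqref{gamma} gives
\begin{equation}\label{strict}
\forall m\geq1,\ \forall\psi\in\Psi_p,\quad\chi_m+\psi\notin p\wedge\chi_{m-1}.
\end{equation}
We choose by induction formulas $L_\beta$, for $\beta<\Omega+\Omega$, given by tame pointed modules of type $p$. For $m\leq\omega$, let $P_{\beta,m}$ be the pushout of $H_p$, of the modules of the $L_{\beta'}$ with $\beta'<\beta$, and of finite modules defining the $\chi_n$ with $n<m$. Applying Lemma \ref{height} to $\bigoplus_mP_{\beta,m}$, we choose $L_\beta$ so that
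\begin{equation}\label{levels}
\forall m\leq\omega,\quad L_\beta(P_{\beta,m})=p^\circ(P_{\beta,m}).
\end{equation}
Put $P_m:=P_{\Omega+\Omega,m}$ and $P:=P_\omega=\varinjlim P_m$. Let $J\subset h(P)=\varinjlim h(P_m)$ be the subspace of the points whose representatives lie in $(\chi_m+p^\circ)(P_m)$ for all large $m$. It contains $p^\circ(P)$. The distinguished point $a$ has type $p\wedge\chi_{m-1}$ in $P_m$, so $a\notin J$ by \eqref{strict}. Choose a linear form $\ell$ on $h(P)$ with $\ell(J)=0$ and $\ell(a)=1$.

For $\alpha<\Omega$, consider the formulas
$$F_\alpha:=L_\alpha\quad\text{and}\quad G_\alpha:=\bigwedge_{m\in\N}(\chi_m+L_{\Omega+\alpha}).$$

\noindent\textbf{Claim.} \emph{For every doubly filtered space $V$, there are a module $N$ and linear maps $\iota:V\to h(N)$ and $r:h(N)\to V$ such that $r\iota=1$ and}
$$\iota A_\alpha\subset F_\alpha(N),\quad\iota B_\alpha\subset G_\alpha(N),\quad rF_\alpha(N)\subset A_\alpha,\quad rG_\alpha(N)\subset B_\alpha.$$

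Let $S$ be a space with basis $b,s_0,s_1,\dots$. Define $N:=[V\otimes S]$ as in \eqref{attach}, by attaching
\begin{itemize}
\item $\chi_m$ along $V\otimes\Vect\{b-s_n\mid n\geq m\}$;
\item $L_\alpha$ along $A_\alpha\otimes b$;
\item $L_{\Omega+\alpha}$ along $B_\alpha\otimes\Vect\{s_n\mid n\in\N\}$.
\end{itemize}
The first two inclusions hold for $\iota(v):=v\otimes b$. Let $\pi:S\to\F$ send $b$ to $1$ and every $s_n$ to $0$. It induces $\pi:N\to V\otimes P$, and we put $r(w):=(1\otimes\ell)(\pi w)$. Then $r\iota=1$.

The map $V\otimes S\to V/A_\alpha$ induced by $\pi$ kills the subspaces along which the $L_\beta$ with $\beta\geq\alpha$ are attached. So $N\to(V/A_\alpha)\otimes P$ factors through $(V/A_\alpha)\otimes P_{\alpha,\omega}$. By \eqref{levels}, it sends $F_\alpha(N)$ into $(V/A_\alpha)\otimes J$. This gives the third inclusion.

Finally, let $w\in G_\alpha(N)$. Let $\pi_m:S\to\F$ send $b$ and the $s_n$ with $n\geq m$ to $1$, and the other $s_n$ to $0$. In the same way, it induces a map $N\to(V/B_\alpha)\otimes P_{\Omega+\alpha,m}$. By \eqref{levels}, the resulting image $w_m$ of $w$ in $(V/B_\alpha)\otimes h(P_m)$ lies in $(V/B_\alpha)\otimes(\chi_m+p^\circ)(P_m)$.

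The point $w$ comes from $[V\otimes\Vect\{b,s_0,\dots,s_{k-1}\}]$, formed with the induced subspaces, for some $k$. No $\chi_m$ with $m\geq k$ is attached in that module, and $\pi_m=\pi$ on the displayed span for $m\geq k$. Hence the $w_m$ with $m\geq k$ are compatible representatives of $\pi w$ modulo $B_\alpha$. This point therefore lies in $(V/B_\alpha)\otimes J$, and $r(w)\in B_\alpha$. The claim is proved.

\medskip
Substituting $F_\alpha$ and $G_\alpha$ for $A_\alpha$ and $B_\alpha$ in \eqref{philambda} defines formulas $\varphi_\lambda$ on $X$. The maps $\iota$ and $r$ both preserve $\varphi_\lambda$. By Lemma \ref{double}, any sequence of distinct scalars then gives an independent sequence of formulas. This contradicts narrowness. \qed

\subsection{Forks in a quiver}

An \textbf{infinite path} is one of the form $\cdots\to\bullet\to\bullet$, in which vertices may repeat. For a finite path $w$, let $Y(w)$ be the uniserial representation with one basis vector for each position along $w$.

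\begin{cor}\label{fork}
Let $a\neq b$ be arrows of a quiver. Assume that they have the same source or the same target, and that each is the last arrow of an infinite path. Then the class of finite-dimensional locally nilpotent representations is not narrow.
\end{cor}

\begin{proof}
Let $u$ be an infinite path that ends at the source of $a$, and let $u_m$ consist of its last $m$ arrows. Let $X$ be the simple representation at the target of $a$, and let $\chi_m$ be the formula given by $Y(au_m)$ and its socle. In each case we define a representation $K$ with a vector $s$ spanning a copy of $X$, and we let $p$ be its type. This vector lies in the images of arbitrarily long paths, so $p^\circ=0$. By the Chain Theorem and \eqref{gamma}, it suffices to show that $s$ does not satisfy $\chi_{m+1}$ in the pushout $K_m$ of $K$ and $Y(au_m)$.

\noindent\textbf{Case 1: the targets agree.} Let $K$ be the uniserial representation along an infinite path ending with $b$, and let $s$ span its socle. In $K_m$, the vector $s$ is not in the image of $au_{m+1}$.

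\noindent\textbf{Case 2: the sources agree.} Take the uniserial representation along $u$, with last basis vector $x$, and obtain $K$ by adding two socle vectors $s=ax$ and $s'=bx$. Let $x'$ be the basis vector of $Y(au_m)$ with $ax'=s$. If $s$ satisfied $\chi_{m+1}$, some $z\in u_{m+1}K_m$ would have $az=s$ and $bz=0$. The coefficient of $x'$ in $z$ is zero because $z\in u_{m+1}K_m$, and that of $x$ is zero because $bz=0$. Hence $az\neq s$.
\end{proof}

\section{The structure of the stable category}\label{stableSection}

In this section we assume that $\calC$ is narrow, and we prove condition (iv) of Theorem \ref{main}.

\subsection{Small modules form a length category}

\begin{lemma}[Factorization Lemma]\label{factor}
Let $H_p\to M$ be a morphism of $\calS_0$. After a finite direct summand has been added to $M$, it is represented by a point of type $p\wedge\chi$ for some finite formula $\chi$. If it is a monomorphism, this type can be taken equal to $p$.
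\end{lemma}

\begin{proof}
Take a representative $x\in p(M)$, whose type is generated by $\chi_0\geq\chi_1\geq\cdots$. Lemma \ref{AR}, applied to $\Psi_p$, gives $j_0$ and $\psi_0=(Z,z)$. The point $(x,z)\in p(M\oplus Z)$ represents the same morphism, and its type is generated by the formulas $\chi'_j:=\chi_j+\psi_0$. For $j\geq j_0$ and $\psi\geq\psi_0$ in $\Psi_p$, modularity gives
$$\psi\wedge\chi'_j=(\psi\wedge\chi_j)+\psi_0\leq\chi'_{j+1}.$$
By the Chain Theorem and \eqref{gamma}, for every large $j$ the type $p\wedge\chi'_j$ contains $\chi'_{j+1}+\psi$ for some such $\psi$. It then contains $\chi'_j\wedge(\chi'_{j+1}+\psi)=\chi'_{j+1}$. So the type of $(x,z)$ is $p\wedge\chi$, where $\chi:=\chi'_j$ with $j$ large.

If the morphism is monic, then the cokernel $H_p\to H_{p\wedge\chi}$ is monic, and hence invertible. Thus $\chi+\psi\in p$ for some $\psi\in\Psi_p$. After adding the pointed module of $\psi$, we obtain the type generated by the formulas $(\varphi\wedge\chi)+\psi=\varphi\wedge(\chi+\psi)$ with $\varphi\in p$. This type is $p$.
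\end{proof}

\begin{prop}\label{length}
The category $\calS_0$ is abelian, its objects have finite length, and its spaces of morphisms are finite-dimensional.
\end{prop}

\begin{proof}
By Lemma \ref{factor}, (S1) and (S2), every morphism is a product $me$ in which $e$ is the cokernel of its kernel and $m$ is the kernel of its cokernel. Hence $\calS_0$ is abelian, and the quotients of $H_p$ are the $H_{p\wedge\chi}$. An infinite sequence of successive proper quotients would contradict the Chain Theorem.

It remains to show that a sequence $\gamma_{\theta_0}\subset\gamma_{\theta_1}\subset\cdots$ is stationary. We first replace the $\theta_m$ by increasing formulas $\chi_m$ that define the same subfunctors. Start with $\chi_0:=\theta_0$. Given $\chi_m$, use \eqref{gamma} to find $\varphi\in p$ and $\psi\in\Psi_p$ with $\varphi\wedge\chi_m\leq\theta_{m+1}+\psi$, and put $\chi_{m+1}:=\chi_m+(\varphi\wedge\theta_{m+1})$. Modularity gives $\varphi\wedge\chi_{m+1}\leq\theta_{m+1}+\psi$, as required.

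Let $\varphi_0\geq\varphi_1\geq\cdots$ generate $p$. Lemma \ref{AR} yields $j_0$ and $m_0$ such that $\chi_m\wedge\varphi_{j_0}\leq\chi_{m_0}+\varphi_j$ for all $m$ and $j$. Write $\chi_m\wedge\varphi_{j_0}=(Z,z)$ with $Z$ finite. For large $j$ we have $\varphi_j(Z)=p^\circ(Z)$, so $z\in(\chi_{m_0}+p^\circ)(Z)$. By \eqref{gamma}, $\gamma_{\chi_m}\subset\gamma_{\chi_{m_0}}$.

Finally, Lemma \ref{algebraic} shows that simple objects have endomorphism algebra $\F$. The last assertion follows by induction on lengths.
\end{proof}

\begin{prop}\label{hereditary}
For every $A\in\calS_0$, the functor $\Ext^1_{\calS_0}(A,-)$ preserves epimorphisms.
\end{prop}

\begin{proof}
By (S2), an epimorphism can be written $H\to\overline H=H/X$ with $X$ finite. Choose a finite $Y\supset X$ such that $H/Y$ is $\Sigma$-finite. Let $p$ be the type of $Y\subset H$, and put $\overline Y:=Y/X$. Consider an exact sequence $0\to\overline H\to E\to A\to0$ in $\calS_0$. By Lemma \ref{factor} and (S1), we may assume that $\overline Y$ is a submodule of $E$, with the same type as in $\overline H$, and that $A=E/\overline Y$.

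Write $E=\bigcup E_n$ with $E_n\supset\overline Y$ finite. There is a map $E_n\to\overline H$ that fixes $\overline Y$. Pulling $H$ back along it gives a class in $V_p(E_n/\overline Y)\subset\Ext(E_n/\overline Y,Y)$ that lifts the class of $E_n$, where $V_p$ is as in the proof of Lemma \ref{reduced}. By Lemma \ref{ext}(a) and linear compactness, we can choose such lifts compatibly. They define an extension $\widetilde E$ of the module $A$ by $Y$, in which the type $q$ of $Y$ is included in $p$. The extensions $\widetilde E/X$ and $E$ are isomorphic over each $E_n/\overline Y$, and hence over $A$, again by linear compactness.

By (S1), $0\to H_q\to\widetilde E\to A\to0$ is exact in $\calS_0$. The inclusion $Y\subset H$ defines a morphism $H_q\to H$. The composites $H_q\to H\to\overline H\to E$ and $H_q\to\widetilde E\to E$ agree on $Y$, so they agree in $\calS_0$. Hence the given sequence is the pushout of the new one along $H_q\to H\to\overline H$.
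\end{proof}

We now use three known results. An essentially small $\F$-linear abelian category with objects of finite length and finite-dimensional morphism spaces is equivalent to the category of finite-dimensional comodules over a coalgebra \cite{Takeuchi}. As $\F$ is algebraically closed, that coalgebra can be taken pointed \cite{CM}. A pointed coalgebra over which quotients of injective comodules are injective is a path coalgebra \cite{Chin}.

Proposition \ref{hereditary} gives the hypothesis of the last result. Indeed, an extension of a simple object by a quotient of an injective $I$ comes from a finite-dimensional subobject of that quotient, so it lifts to $I$, where it splits. Hence the category $\Ind\calS_0$ of direct limits of representable functors on $\calS_0$ is equivalent to the category of locally nilpotent representations of some quiver $\Delta$.

\subsection{The realization of representations}

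For a module $M$, let $M'$ be the restriction of $\Hom_\calS(-,M)$ to $\calS_0$.

\begin{prop}\label{equivalence}
The functor $M\mapsto M'$ is an equivalence from $\calS$ to the category of countable-dimensional locally nilpotent representations of $\Delta$. Moreover, every monomorphism $H_p'\to U$ in the latter category is induced by a point of type $p$ of a module $K$ with $K'\simeq U$.
\end{prop}

\begin{proof}
Write $M=\bigcup M_n$ with $M_n$ finite, and let $p_n$ be the type of $M_n\subset M$. A map from a small module to $M$ becomes null in some $M/M_n$. So, by (S1), $M'$ is the increasing union of the $H'_{p_n}$. Thus $M'$ has countable dimension, and
$$\Hom(M',N')=\varprojlim p_n(N)/p_n^\circ(N).$$
Faithfulness follows from Lemma \ref{basic}(b). Let an element of this limit be represented by points $y_n\in p_n(N)$. By Lemma \ref{basic}(a), $y_{n+1}|_{M_n}-y_n$ extends to a map $M\to N$ of finite rank. We can therefore correct the $y_n$ successively so that each extends the previous one. This proves fullness.

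A countable-dimensional representation $U$ is the union of a sequence of monomorphisms $H_0\to H_1\to\cdots$ of $\calS_0$, and we may start from any given $H_0=H_p$. Let $X_0$ be the image of its point. Using Lemma \ref{factor}, choose inductively representatives $u_n:H_n\to H_{n+1}$ that preserve the type of $X_n$, and finite submodules $X_{n+1}\supset u_nX_n$ with $H_{n+1}/X_{n+1}$ $\Sigma$-finite.

Put $E:=\varinjlim H_n$ and $L:=\bigcup X_n\subset E$. The type of $X_n$ is the same in $E$ as in $H_n$, so $H_n$ is the kernel of $E\to E/X_n$ in $\calS$. A map from a small module to $E$ is null in $E/L$ if and only if it is null in some $E/X_n$, because the functors $q^\circ$ commute with direct limits. By Lemma \ref{kernel}, $K:=E_L$ satisfies $K'=\bigcup H_n'=U$. The point of $H_0$ still has type $p$ in $K$.
\end{proof}

\subsection{The shape of the quiver}

\begin{prop}\label{shape}
The quiver $\Delta$ is an Ulm quiver.
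\end{prop}

\begin{proof}
A vertex with no incoming arrow would give a non-zero $H_p$ that is injective in $\calS$. As $H_p$ is reduced, Lemma \ref{height} gives $(L,c)$ of type $p$ with $(L,c)(H_p)=p^\circ(H_p)$. The morphism $H_p\to L$ is monic by (S1), yet its composite with every morphism $L\to H_p$ is zero. This is impossible. So every vertex has an incoming arrow, and every arrow ends an infinite path. By Corollary \ref{fork}, it suffices now to show that the representations of $\Delta$ form a narrow class.

Suppose that they carry an independent sequence of formulas $(U_j,c_j)$ on an object $H_p'$. For some $n$, the sum $B$ of the kernels of all the $c_j$ is the sum of those with $j<n$. The formulas $(U_j/c_jB,c_j)$ on $H_p'/B$, for $j\geq n$, are still independent. Hence we may assume that all the $c_j$ are monic.

By Proposition \ref{equivalence}, they are induced by pointed modules $(K_j,a_j)$ of type $p$, and the witnesses of independence are induced by points $x_j\in p(N_j)$. By Lemma \ref{basic}(a), each formula $(K_i,a_i)$ contains $p^\circ$. Thus $x_j$ satisfies $(K_i,a_i)$ if and only if the morphism $H_p\to N_j$ factors through $K_i$ in $\calS$, that is, if and only if $i\neq j$. This contradicts the narrowness of $\calC$.
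\end{proof}

\section{The classes that are not narrow}\label{codingSection}

\subsection{A coding theorem}

A \textbf{tagged space} is a countable-dimensional space $V$ with a sequence of subspaces $V_s$, its \textbf{tags}. Morphisms are the linear maps that respect each tag. Such structures are a standard tool for building complicated modules; see \cite{LU22,LU26} and the references there.

\begin{theo}[Coding Theorem]\label{coding}
If $\calC$ is not narrow, there are an additive functor $T$ from tagged spaces to modules and a field extension $\D$ of $\F$ such that $TV\simeq TV'$ implies $V\otimes\D\simeq V'\otimes\D$ as tagged spaces over $\D$.
\end{theo}

We begin with an observation. Given countably many subspaces of a countable-dimensional space, let $\calY$ be the countable set of vectors that are rational over a countable field of definition of these subspaces. Every vector $w$ is a linear combination of a finite subset $\calY_w\subset\calY$ such that each given subspace contains $w$ if and only if it includes $\calY_w$.

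Say that a sequence of subspaces \textbf{converges} along an infinite set $I\subset\N$ when each vector lies in almost all of its terms indexed by $I$, or in only finitely many. By diagonalizing over $\calY$, we can make countably many sequences converge along a common infinite subset of any given $I$.

\begin{proof}[Proof of the Coding Theorem]
Let $\varphi_j=(K_j,a_j)$ be independent, with witnesses $b_j\in h(N_j)$.

\medskip\noindent\textbf{Step 1: a diagonal module.}
By adding witnesses countably many times, we find a module $L$ with $\bigoplus N_j\subset L\subset\prod N_j$ such that $W:=h(L)$ contains $b:=(b_j)$ and
$$w\in\varphi_i(L)\iff\forall j,\ w_j\in\varphi_i(N_j)\qquad(w\in W,\ i\in\N).$$
We claim that there are an infinite set $I$ and a subspace $W_0\subset W$ containing $b$ with the following properties:
\begin{itemize}
\item[(D1)] If $w\in W_0$, then $w-w_i\in\varphi_i(L)$ for almost all $i\in I$.
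\item[(D2)] If $w\in W$ and infinitely many $i\in I$ satisfy $w_j\in\varphi_i(N_j)$ for all $j\notin I$, then $w\in W_0+\bigoplus h(N_j)$.
\end{itemize}
Take $\calY$ for the subspaces $\{w:w_j\in\varphi_i(N_j)\}$. Restrict $i$ to an infinite set along which, for each $m$, the subspaces
$$\{w:\ w_j\in\varphi_i(N_j)\text{ for all }j\geq m\text{ with }j\neq i\}$$
converge. Call $w\in\calY$ good if it lies in almost all of these subspaces for some $m$, and enumerate the other elements of $\calY$. Choose $i_0<i_1<\cdots$ so that, for each $s\geq 1$ and each of the first $s$ of these elements $w$, there is $j\neq i_s$ with $i_{s-1}<j<i_{s+1}$ and $w_j\notin\varphi_{i_s}(N_j)$. Put $I:=\{i_s\mid s\in\N\}$, and let $W_0$ be the set of all the vectors that satisfy the conclusion of (D1). It contains $b$. Under the hypothesis of (D2), all the elements of $\calY_w$ are good, which proves (D2). Both properties persist, with the same $W_0$, when $I$ is shrunk.

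\medskip\noindent\textbf{Step 2: the functor.}
Let $w^0,w^1,\dots$ span $W_0$, and let $U$ be a space with basis $e_0,e_1,\dots$. Put $\zeta^n:=\sum_{l\leq n}e_l\otimes w^l$. We introduce countably many \textbf{colours} $c$. Each comes with maps $g_j^c:U\otimes N_j\to N_j^c$ for all $j\in\N$, and with a subspace $V^c$ of every tagged space $V$.
\begin{enumerate}[(a)]
\item For each $U'$ among $0$, $U$, the $\F e_n$ and the $\F(e_0+e_{n+1})$, the map $g_j^c$ is the projection onto $(U/U')\otimes N_j$, and $V^c=0$. The colours given by $0$ and $U$ are denoted by $\mathbf0$ and $\mathbf1$.
\item For each $s$, the map $g_j^c$ is the identity, and $V^c=V_s$.
\item For each $n$, the module $N_j^c$ is the pushout of $(U\otimes N_j,\zeta^n_j)$ and $(K_j,a_j)$, and $V^c=0$.
\end{enumerate}
Shrink $I$ so that the following sequences converge along it, for all $j$ and $c$:
$$\bigl(\varphi_i(N_j^c)\bigr)_i\quad\text{and}\quad\bigl(\{w\in U\otimes W_0:\ g_i^cw_i\in\varphi_i(N_i^c)\}\bigr)_i.$$
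Let $\overline W$ be the quotient of $W_0$ by the subspace of the $w$ such that $w_i\in\varphi_i(N_i)$ for almost all $i\in I$. The class $\overline b$ of $b$ is non-zero. Let $Z_c\subset U\otimes\overline W$ be the image of the limit of the second sequence. It equals $U'\otimes\overline W$ in case (a), it is zero in case (b), and it contains the class of $\zeta^n$ in case (c).

Partition $I$ into infinite sets $I_c$. For a tagged space $V$, put $Q_j:=(V/V^c)\otimes N_j^c$ if $j\in I_c$, and $Q_j:=V\otimes U\otimes N_j$ if $j\notin I$. Define $TV$ as the pushout of
$$V\otimes U\otimes L\longleftarrow\bigoplus_jV\otimes U\otimes N_j\longrightarrow\bigoplus_jQ_j.$$
This is an additive functor. Each $Q_j$ is naturally a direct summand of $TV$, and we write $x\mapsto x_j$ for the projection.

\medskip\noindent\textbf{Step 3: recovering the tags.}
Let $x\in h(TV)$ satisfy $\varphi_i$ for infinitely many $i\in I$. The module $TV$ is the direct limit of the pushouts that involve finitely many $j$. Hence $x$ is the sum of the image of some $\widetilde x\in V\otimes U\otimes W$ and of some $y\in\bigoplus_{j\in I}h(Q_j)$. Applying (D2) to the components of $\widetilde x$, and moving finitely many coordinates into $y$, we may assume that $\widetilde x\in V\otimes U\otimes W_0$ and $y\in\bigoplus_{j\in\N}h(Q_j)$.

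For large $i$, the point $x-x_i$ is the sum of $y$ and the image of $\widetilde x-\widetilde x_i$. By (D1), $y$ satisfies $\varphi_i$ for infinitely many $i\in I$, and hence for almost all of them, by convergence. Therefore
\begin{equation}\label{diagonal}
x-x_i\in\varphi_i(TV)\quad\text{for almost all }i\in I.
\end{equation}
Let $\Phi_c(M)$ be the space of points of $M$ that satisfy $\varphi_i$ for almost all $i\in I_c$. By \eqref{diagonal} and convergence, $x\in\Phi_c(TV)$ if and only if the class of $\widetilde x$ lies in
\begin{equation}\label{tags}
(V^c\otimes U\otimes\overline W)+(V\otimes Z_c).
\end{equation}
Moreover, all of $V\otimes U\otimes W_0$ maps into $\Phi_{\mathbf1}(TV)$, by (D1). Hence
$$\Phi_{\mathbf1}(TV)/\Phi_{\mathbf0}(TV)\simeq V\otimes U\otimes\overline W,$$
and $\Phi_c$ defines the subspace \eqref{tags}.

Consequently, a homomorphism $f:TV\to TV'$ induces, functorially, a linear map that respects the subspaces \eqref{tags}. By the colours (a), this map is the tensor product of $1_U$ with a map $F:V\otimes\overline W\to V'\otimes\overline W$. By the colours (b), $F$ sends $V_s\otimes\overline W$ into $V'_s\otimes\overline W$.

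\medskip\noindent\textbf{Step 4: the coefficients commute.}
Let $\calZ$ be the algebra of the linear endomorphisms $e$ of $\overline W$ that satisfy two conditions:
\begin{itemize}
\item[(Z1)] The map $1_U\otimes e$ stabilizes every $Z_c$.
\item[(Z2)] There are $f_i\in\End(N_i)$ such that, for each $w\in\overline W$, one has $f_iw_i\equiv(ew)_i$ modulo $\varphi_i(N_i)$ for almost all $i\in I_{\mathbf0}$.
\end{itemize}
Choose bases of $V$ and $V'$. Then the matrix entries of $F$ belong to $\calZ$. Indeed, (Z1) follows from \eqref{tags}. For (Z2), take for $f_i$ the corresponding entry of the composite $Q_i\to TV\to TV'\to Q'_i$, and use \eqref{diagonal}.

We claim that $\calZ$ is commutative. Let $e,e'\in\calZ$, and let $(f_i)$ satisfy (Z2) for $e'$. Fix $m$, and write $e'w^m=\sum_{l\leq n}\lambda_lw^l$ in $\overline W$, with $n\geq m$. Consider
$$u_i:U\otimes N_i\to N_i,\qquad\sum_le_l\otimes y_l\mapsto f_iy_m-\sum_{l\leq n}\lambda_ly_l.$$
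For almost all $i\in I_{\mathbf0}$, this map sends $\zeta_i^n$ into $\varphi_i(N_i)$. It thus extends to $N_i^c$, where $c$ is the colour of kind (c) attached to $n$. By (Z1), $(1\otimes e)\zeta^n\in Z_c$. So $u_i$ also sends the $i$-th coordinate of this vector into $\varphi_i(N_i)$, for almost all $i\in I_{\mathbf0}$. By (Z2) and convergence, this means that
$$e'ew^m=\sum_{l\leq n}\lambda_l\,ew^l=ee'w^m,$$
which proves the claim.

It follows that $F$ is $\calZ$-linear and sends $V\otimes\calZ\overline b$ into $V'\otimes\calZ\overline b$. The module $\calZ\overline b$ is isomorphic to a non-zero quotient algebra of $\calZ$. Let $\D$ be a residue field of that algebra. Then $f$ induces, functorially, a morphism $V\otimes\D\to V'\otimes\D$ of tagged spaces over $\D$. In particular, isomorphisms induce isomorphisms.
\end{proof}

\subsection{Coding graphs}

The following construction is adapted from Laskowski and Ulrich \cite{LU22}. We include it because we need it to survive extensions of the ground field.

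\begin{lemma}\label{graphs}
Assume that $\F$ is countable. There is a Borel map $G\mapsto V_G$ from graphs on $\N$ to tagged spaces such that, for every field extension $\D$ of $\F$,
$$G\simeq G'\iff V_G\otimes\D\simeq V_{G'}\otimes\D.$$
\end{lemma}

\begin{proof}
Call \textbf{labels} the integers and the unordered pairs of distinct integers. We build a space $V$ with a labelled basis in finite stages. At each stage we have a finite basis $E$ and tags in $\F^E$, infinitely many of them zero. We require that no tag contain a basis vector, and that every vector with at least two non-zero coordinates lie in a tag. We start with a single basis vector.

A task consists of a bijection $\sigma:A\to B$ between subsets of $E$ that matches the tags induced on their spans, a vector $x\in E\setminus A$, and a label. To perform it, add a basis vector $x'$ with that label, put $\sigma x:=x'$, and replace each tag $V_s$ by $V_s+\sigma(V_s\cap\F^{A\cup\{x\}})$. The tags induced on $\F^E$ are unchanged, and the extended $\sigma$ still matches the tags. In particular, no tag contains a basis vector. Then, for each vector that has at least two non-zero coordinates and lies in no tag, turn a zero tag into the line it spans, keeping infinitely many zero tags. These lines meet $\F^E$ and $\F^{B\cup\{x'\}}$ trivially.

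Perform all tasks in countably many steps. Every label then occurs. By back-and-forth, every permutation of the labels lifts to an automorphism of the tagged space $V$ that permutes the basis.

We claim that every automorphism $f$ of $V\otimes\D$ permutes the lines spanned by the basis vectors. Write $f(x)=\sum_{y\in A}d_yy$ with all $d_y\neq0$. The $d_y^{\pm1}$ and the coordinates of the $f^{-1}(y)$, for $y\in A$, generate an $\F$-algebra of finite type. By the Nullstellensatz, it has a homomorphism $\theta$ to $\F$. Applying $\theta$ to $f^{-1}$ gives a linear map $\F^A\to V$ that respects the tags and sends $\sum\theta(d_y)y$ to $x$. That sum thus lies in no tag, and $A$ is a singleton.

Let $\pi:V\to\F^{(\N)}$ send a basis vector labelled $i$ to the standard vector $\varepsilon_i$, and one labelled $\{i,j\}$ to $\varepsilon_i+\varepsilon_j$. We obtain $V_G$ from $V$ by adding three tags: $\Ker\pi$, the span of the basis vectors labelled by integers, and the span of those labelled by edges of $G$. An isomorphism of graphs lifts to an isomorphism of these spaces. Conversely, an isomorphism $V_G\otimes\D\to V_{G'}\otimes\D$ induces an automorphism of $\D^{(\N)}$ that permutes the lines $\D\varepsilon_i$ and matches the lines $\D(\varepsilon_i+\varepsilon_j)$ given by edges. It thus defines an isomorphism from $G$ to $G'$.
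\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems \ref{main} and \ref{wild}]
If $\calC$ is narrow, then (iv) holds by Propositions \ref{equivalence} and \ref{shape}. Condition (iv) gives the stated classification by Theorem \ref{extension} and Proposition \ref{ulm}, and hence it implies (i). By cardinal arithmetic, (i) implies (ii) and (iii).

Assume now that $\calC$ is not narrow. Let $\Lambda$ be the $\F$-algebra generated by the entries of a $1\times3$ matrix and a $3\times1$ matrix, subject to these matrices being mutually inverse. By Leavitt's theorem \cite{Leavitt}, the free modules over $\Lambda$ satisfy $\Lambda\simeq\Lambda^3\not\simeq\Lambda^2$, and this holds over every ground field.

To a countable-dimensional $\Lambda$-module $E$, associate the space $E\oplus E$, tagged by its two summands and by the graphs of $1$ and of the six generators. This functor is additive and fully faithful, and it commutes with field extensions. Composing it with $T$ yields a module $M$ with $M\simeq M^3\not\simeq M^2$. The pair $(M,M^2)$ violates both (ii) and (iii). Hence each of the four conditions is equivalent to narrowness.

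Finally, assume that $R$, and hence $\F$, is countable, and put $M_G:=T(V_G)$. This is the quotient of a fixed countable module, the one attached to the graph with no edges, by a submodule that depends on $G$ in a Borel way. By Theorem \ref{coding} and Lemma \ref{graphs}, $M_G\simeq M_{G'}$ if and only if $G\simeq G'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{quivers}]
Condition (i) holds for a Dynkin quiver, because all its representations are direct sums of finite-dimensional ones \cite{RT}. It holds for an oriented cycle by \cite{dSP}. Let $Q$ be any other finite connected quiver.

If $Q$ has no oriented cycle, then it contains a Euclidean subquiver. The homogeneous simple regular representations of that subquiver form an infinite family, with no non-zero maps between distinct members. Each of them has a non-split self-extension, and hence a non-split extension by a simple representation $X$. Infinitely many share the same $X$, and their classes are irredundant in $\Ext(-,X)$. So the class is not narrow.

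Otherwise, $Q$ has an oriented cycle $c$ and a further arrow $b$ that meets it. If the source of $b$ lies on $c$, then Corollary \ref{fork} applies. If its target does, base $c$ at that vertex. The representations $Y(c^mb)$, pointed by their socles, are then independent: in the pushout of those with $m\neq j$, the socle vector is not in the image of $c^jb$.

The last assertion is a special case of Corollary \ref{fork}.
\end{proof}

\end{document}
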